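\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand\E{{\mathbb E}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathbb T}}
\newcommand\Cov{{\mathrm{Cov}}}
\newcommand\eps{\varepsilon}
\newcommand\one{{\mathbf 1}}
\newcommand\G{{\mathcal G}}
\newcommand\I{{\mathcal I}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\bf\Large A necessary and sufficient condition for the empirical central limit theorem for ergodic automorphisms of the torus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip10pt
\noindent{\it Key words}: Sequential empirical process, Kiefer process, Toral automorphisms, Modulus of continuity, Integral test.
\vskip5pt
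\noindent{\it Mathematics Subject Classification} (2020): 60F17, 37D30, 37A50.

\begin{center}{\bf Abstract}\end{center}
Let $T$ be an ergodic automorphism of $\T^d$, and let $\omega$ and $\eta$ be concave moduli of continuity. Consider the functions $f:\T^d\to\R^\ell$ with modulus $O(\omega)$ whose marginal distribution functions have modulus $O(\eta)$. We prove that the sequential empirical process of $(f\circ T^i)_{i\ge1}$ converges to a Kiefer process for all these $f$ if and only if
$$
\int_0^{1/3}\frac{\eta(\omega(t))\sqrt{\log|\log t|}}{t\sqrt{|\log t|}}\,dt<\infty .
$$
The condition depends neither on $T$ nor on $\ell$. Without the factor $\sqrt{\log|\log t|}$, it is the exact condition for the convergence of the finite-dimensional distributions.

\section{Introduction}

Let $d\ge2$, and let $\lambda$ be the Haar probability measure of $\T^d=\R^d/\Z^d$. We fix a matrix $A\in GL_d(\Z)$ having no root of unity as an eigenvalue. It induces an ergodic automorphism $T$ of $(\T^d,\lambda)$. Eigenvalues of modulus one are allowed, with arbitrary Jordan blocks.

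For a continuous function $f=(f_1,\dots,f_\ell):\T^d\to\R^\ell$, let $F(s)=\lambda(f\le s)$, where the order on $\R^\ell$ is coordinatewise, and let $F_i$ be the distribution function of $f_i$. Put $S_n(s)=\sum_{k=1}^n(\one_{f\circ T^k\le s}-F(s))$. Our subject is the sequential empirical process
\begin{equation}\label{seq}
\big\{n^{-1/2}S_{[nt]}(s),\ t\in[0,1],\ s\in\R^\ell\big\}.
\end{equation}

The central limit theorem for the partial sums of a regular function goes back to Leonov \cite{Le}, and Le Borgne \cite{LB} proved invariance principles. Dedecker, Merlev\`ede and P\`ene \cite{DMP} showed that (\ref{seq}) converges to a Kiefer process if the $F_i$ are H\"older continuous of order $\alpha$ and $f$ has modulus of continuity $O(|\log t|^{-a})$, where $a$ exceeds an explicit number $a(\ell,\alpha)$. For instance $a(1,1)=10/3$.

In this paper we determine exactly which regularity of $f$ and of the $F_i$ guarantees this convergence. The results are stated in Section \ref{results}, where they are compared with earlier work. They take the form of two integral tests, one for uniform convergence and one for finite-dimensional convergence. Each test is necessary and sufficient for every given $T$ and $\ell$.

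Section \ref{prob} collects two standard probabilistic inequalities. In Section \ref{ineq} we prove the main estimate (Theorem \ref{key}). It bounds, in an exponential norm, the sum of $n$ iterates of the local oscillation of a function at scale $e^{-n}$. The proof is a recursion on the scale, based on the fact that the oscillation at a fine scale is dominated pointwise by the oscillation at every coarser scale.

The two tests are proved in Section \ref{proofs}. Sufficiency follows from the main estimate by chaining. For necessity we construct a function whose level sets are slabs, with boundaries displaced along a stable direction. Section \ref{add} records a consequence for partial sums.

Regularity will be measured as follows. A {\it modulus} is a concave increasing homeomorphism of $[0,\infty)$. Only its behavior near $0$ matters. Let $|\cdot|$ be the maximum norm. Given two moduli $\omega$ and $\eta$, we denote by ${\mathcal C}_\ell(\omega,\eta)$ the set of $f:\T^d\to\R^\ell$ such that, for some $C>0$ and all $i\le \ell$,
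$$
|f_i(x+w)-f_i(x)|\le C\omega(|w|)\quad(x\in\T^d,\ w\in\R^d),\qquad
|F_i(u)-F_i(u')|\le C\eta(|u-u'|)\quad(u,u'\in\R).
$$

\section{Empirical central limit theorems}\label{results}

For $\beta\in\{0,1/2\}$, define
$$
\I_\beta(\omega,\eta)=\int_0^{1/3}\frac{\eta(\omega(t))\,(\log|\log t|)^\beta}{t\sqrt{|\log t|}}\,dt .
$$
The Kiefer process associated with $f$ is the centered Gaussian process on $[0,1]\times\R^\ell$ with covariance
\begin{equation}\label{cov}
\Gamma(t,t',s,s')=\min(t,t')\sum_{k\in\Z}\Cov(\one_{f\le s},\one_{f\circ T^k\le s'}).
\end{equation}
Whenever we assert convergence to this process, we also assert that the series over $k\ge0$ and over $k<0$ converge. Absolute convergence is not claimed. Weak convergence in $\ell^\infty$ is understood as in \cite{VW}, with a tight limit.

\subsection{Weak convergence to the Kiefer process}

\begin{thm}\label{main}
Let $T$ be an ergodic automorphism of $\T^d$, let $\ell\ge1$, and let $\omega,\eta$ be two moduli. The following are equivalent.
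\begin{enumerate}
\item[(a)] $\I_{1/2}(\omega,\eta)<\infty$.
\item[(b)] For every $f\in{\mathcal C}_\ell(\omega,\eta)$, the process (\ref{seq}) converges in distribution in $\ell^\infty([0,1]\times\R^\ell)$ to the Kiefer process with covariance (\ref{cov}).
\item[(c)] For every $f\in{\mathcal C}_\ell(\omega,\eta)$, the sequence $n^{-1/2}\sup_s|S_n(s)|$ is bounded in probability.
\end{enumerate}
More precisely, if $\I_{1/2}(\omega,\eta)=\infty$, there is $f\in{\mathcal C}_\ell(\omega,\eta)$ for which the finite-dimensional distributions of (\ref{seq}) converge to those of the Kiefer process, while $n^{-1/2}\sup_sS_n(s)\to\infty$ in probability.
\end{thm}

\subsection{Convergence of the finite-dimensional distributions}

\begin{thm}\label{fidi}
Let $T,\ell,\omega,\eta$ be as in Theorem \ref{main}. If $\I_0(\omega,\eta)<\infty$, then for every $f\in{\mathcal C}_\ell(\omega,\eta)$ the finite-dimensional distributions of (\ref{seq}) converge to those of the Kiefer process. If $\I_0(\omega,\eta)=\infty$, there are $f\in{\mathcal C}_\ell(\omega,\eta)$ and $s\in\R^\ell$ such that $n^{-1/2}S_n(s)$ is not bounded in probability.
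\end{thm}

Both theorems are proved in Section \ref{proofs}. Evaluating the integrals in the setting of \cite{DMP} gives the following.

\begin{coro}\label{cor}
Let $\eta(u)=u^\alpha$ with $\alpha\in(0,1]$, and let $\omega(t)=|\log t|^{-a}(\log|\log t|)^{-b}$ near $0$, with $a>0$ and $b\in\R$.
\begin{enumerate}
\item If $a\alpha>1/2$, or if $a\alpha=1/2$ and $b\alpha>3/2$, then (\ref{seq}) converges in $\ell^\infty([0,1]\times\R^\ell)$ for every $f\in{\mathcal C}_\ell(\omega,\eta)$.
\item If $a\alpha=1/2$ and $1<b\alpha\le3/2$, the finite-dimensional distributions converge for every such $f$, but tightness fails for some $f$.
\item In all other cases, the central limit theorem for $n^{-1/2}S_n(s)$ fails for some $f$ and $s$.
\end{enumerate}
\end{coro}

Let us compare these statements with what was known. The condition of \cite{DMP} is $a>a(\ell,\alpha)$, where
$$
a(\ell,\alpha)=\min_{p\ge\max(\ell+2,2\ell)}\max\Big(\frac p{\alpha(p-2\ell)},\frac{(p-1)(2\alpha+p)}{p\alpha}\Big)>\frac{\max(\ell+1,2\ell-1)}{\alpha}.
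$$
For H\"older continuous $f$, the non-sequential process was treated by Durieu and Jouan \cite{DJ} when $\ell=1$ and $F$ is H\"older continuous, and by Dehling and Durieu \cite{DD} when $\eta(u)=|\log u|^{-\gamma}$ with $\gamma>1$. Dehling, Durieu and Tusche \cite{DDT1,DDT2} consider general classes of functions, covered by brackets of size $\delta$ and H\"older norm $\exp(C\delta^{-1/\gamma})$. In our setting this corresponds to $\eta(\omega(t))=O(|\log t|^{-\gamma})$. Their sequential theorem requires $\gamma>1+d_0$, where $d_0$ is the size of the largest neutral Jordan block of $A$.

Thus all these sufficient conditions ask $\eta\circ\omega$ to decay faster than $|\log t|^{-1}$. By Theorem \ref{main} the true boundary lies at $|\log t|^{-1/2}(\log|\log t|)^{-3/2}$. The theorem also covers moduli that do not belong to any such scale.

The exponent $1/2$ is familiar for partial sums. For $\eta(u)=u$, the condition $\I_0<\infty$ is the one under which \cite{DMP} obtain the invariance principle for the sums of $f$ itself. An indicator function, however, is only approximated in the mean, and the same argument run in ${\mathbb L}^2$ involves $\sqrt{\eta\circ\omega}$ in place of $\eta\circ\omega$. Theorem \ref{key} removes this square root. The situation resembles that of finitary codings, where the role of a moment of order $1/2$ of the coding radius was found by Harvey and Peres \cite{HP}. Central limit theorems for such codings are proved in \cite{BKP}. We use no result on finitary codings.

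\section{Probabilistic results}\label{prob}

Both lemmas of this section are standard, and their constants are absolute. For a real random variable $Z$, let $\|Z\|_*=\sup_{p\ge1}\|Z\|_p/p$.

\begin{lem}\label{bern}
Let $Z_1,\dots,Z_R$ be independent and centered, with $\|Z_u\|_1\le\mu$ and $\|Z_u\|_*\le b$. Then, for $p\ge2$,
$$
\|Z_1+\dots+Z_R\|_p\le C\big(\sqrt{pR}\,\mu^{1/4}b^{3/4}+pb\big).
$$
\end{lem}

\begin{proof}
For every integer $r\ge2$, the Cauchy--Schwarz inequality gives
$$
\E|Z_u|^r\le\mu^{1/2}(2rb)^{r-1/2}\le\tfrac{r!}2\,vc^{r-2},\qquad v=8e^2\mu^{1/2}b^{3/2},\quad c=2eb .
$$
Under this moment condition, Bernstein's inequality \cite[Theorem 2.10]{BLM} states that ${\mathbb P}(|\sum_uZ_u|>\sqrt{2Rvx}+cx)\le2e^{-x}$ for $x>0$. It remains to integrate.
\end{proof}

\begin{lem}\label{max}
Let $(V_n)_{n\ge1}$ be nonnegative functions in ${\mathbb L}^4$ such that $V_{n+m}\le V_n+V_m\circ T^n$ almost everywhere. Then
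$$
\sup_n n^{-1/2}\big\|\max_{j\le n}V_j\big\|_4\le C\sup_n n^{-1/2}\|V_n\|_4 ,
$$
and the same holds with $\limsup_n$ on both sides.
\end{lem}

\begin{proof}
The binary expansion of $j$ gives $\max_{j\le2^m}V_j\le\sum_{l=0}^m\max_{0\le u<2^{m-l}}V_{2^l}\circ T^{u2^l}$. Therefore
$$
2^{-m/2}\big\|\max_{j\le2^m}V_j\big\|_4\le\sum_{l=0}^m2^{-(m-l)/4}\,2^{-l/2}\|V_{2^l}\|_4 ,
$$
which implies both assertions.
\end{proof}

\section{Inequalities for ergodic torus automorphisms}\label{ineq}

In this section the positive constants $c$ and $C$ depend only on $T$. For a bounded Borel function $g$ we write
$$
\Sigma_ng=\sum_{i=1}^ng\circ T^i,\qquad S_n(g)=\Sigma_ng-n\lambda(g).
$$
Let $E_s$ and $E_u$ be the stable and unstable spaces of $A$. Fix $\rho\in(0,1)$ such that $\|A^i|_{E_s}\|+\|A^{-i}|_{E_u}\|\le C\rho^i$ for $i\ge0$. Let $\pi$ be the spectral projector of $A$ onto $E_s$, and let $A^*,\pi^*$ be the transposes of $A,\pi$. We need the following form of Katznelson's lemma \cite{Ka}:
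\begin{equation}\label{katz}
|\pi^*m|\ge c|m|^{-C}\qquad\text{for all }m\in\Z^d\setminus\{0\}.
\end{equation}
We recall the reason. The matrix $A^*$ acts as an automorphism of the lattice $\Z^d\cap\ker\pi^*$, with no eigenvalue of modulus less than one. If this lattice were nontrivial, these eigenvalues would all have modulus one, and they would be roots of unity by Kronecker's theorem. So $\pi^*m\ne0$. Since $\pi^*$ has algebraic entries, Liouville's inequality gives (\ref{katz}).

\subsection{Trigonometric polynomials}

A trigonometric polynomial has degree at most $N$ if all its frequencies satisfy $|m|\le N$.

\begin{lem}\label{indep}
There is $C_0>0$ with the following property. Let $2\le r\le N$, let $P_1,\dots,P_r$ be trigonometric polynomials of degree at most $N$, and let $i_1\le\dots\le i_r$ be integers. If $i_{t+1}-i_t\ge C_0\log N$, then
$$
\lambda\Big(\prod_{j\le r}P_j\circ T^{i_j}\Big)=\lambda\Big(\prod_{j\le t}P_j\circ T^{i_j}\Big)\,\lambda\Big(\prod_{j>t}P_j\circ T^{i_j}\Big).
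$$
\end{lem}

\begin{proof}
By linearity we may assume that the $P_j$ are characters, with frequencies $m_j$. We must show that $\sum_{j\le r}(A^*)^{i_j}m_j=0$ forces $m:=\sum_{j\le t}(A^*)^{i_j}m_j$ to vanish.

Suppose first that $G=i_{t+1}-i_t$ is the largest gap. After a shift, $i_t=0$ and $|i_j|\le NG$ for all $j$. The definition of $m$ gives $|m-\pi^*m|\le CN^2(NG)^d$. The identity $m=-\sum_{j>t}(A^*)^{i_j}m_j$ gives $|\pi^*m|\le CN^2\rho^G$. If $m\neq0$, then (\ref{katz}) yields $G\le C(\log N+\log G)$. This contradicts $G\ge C_0\log N$ when $C_0$ is large enough.

In general, the relation therefore splits at the largest gap into two shorter relations. We conclude by induction on $r$.
\end{proof}

From now on,
$$
\delta_k=\exp(-2^k),\qquad N_k=\lceil\delta_k^{-2}\rceil\qquad(k\ge0),
$$
and $C_1$ is an integer such that $C_12^k\ge C_0\log N_{k+1}$ for all $k\ge0$.

\begin{lem}\label{mom}
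Let $l\ge0$, let $P$ be a real trigonometric polynomial of degree at most $N_{l+1}$, and let $a\ge2^{-l/2}\|\Sigma_{2^l}|P|\,\|_*$. For every $n\ge1$ and every even integer $p\in[2,N_{l+1}]$,
\begin{equation}\label{m1}
\|S_n(P)\|_p\le C\Big(\sqrt{pn}\,\big(2^{l/2}\|P\|_1\big)^{1/4}a^{3/4}+p2^{l/2}a\Big).
\end{equation}
In particular,
\begin{align}
\|S_n(P)\|_p&\le Ca\big(\sqrt{pn}+p2^{l/2}\big),\label{m2}\\
\|S_n(P)\|_p&\le C\big(\sqrt{pn}\,2^{l/2}\|P\|_1^{1/4}+p2^l\big)\qquad\text{if }|P|\le1.\label{m3}
\end{align}
\end{lem}

\begin{proof}
Let $M=C_12^l$. Cut $\{1,\dots,n\}$ into $[n/M]$ consecutive blocks of length $M$ and a shorter remainder. The sum $Z$ of the variables $P\circ T^i-\lambda(P)$ over one of these pieces satisfies $\|Z\|_1\le2M\|P\|_1$ and $\|Z\|_*\le2C_12^{l/2}a$. So the remainder has ${\mathbb L}^p$ norm at most $Cp2^{l/2}a$.

Expand the $p$-th power of the sum over the even-numbered blocks. By Lemma \ref{indep}, its integral is the same as if the block sums were independent. The same is true for the odd-numbered blocks. Lemma \ref{bern} now gives (\ref{m1}). We get (\ref{m2}) from $2^{l/2}\|P\|_1\le a$, and (\ref{m3}) by taking $a=2^{l/2}$.
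\end{proof}

\subsection{Sums of local oscillations}

For a bounded Borel function $g$, let
$$
o_k(x)=o_k(g)(x)=\sup\{|g(x+w)-g(x+w')|:\ |w|,|w'|<\delta_k\}.
$$
This function is lower semicontinuous. Its integral is the averaged modulus of continuity used in \cite{Ke,SP}. Define
$$
\eps_k(g)=2^{k/2}\lambda(o_k),\qquad a_k(g)=2^{-k/2}\big(1+\|\Sigma_{2^k}o_k\|_*\big).
$$
Clearly $\eps_k(g)\le a_k(g)$. Our main estimate is a converse inequality, after summation over $k$.

\begin{thm}\label{key}
Let $\G$ be a nonempty class of Borel functions from $\T^d$ to $[0,1]$. Put $\eps_k=\sup_{g\in\G}\eps_k(g)$ and $a_k=\sup_{g\in\G}a_k(g)$. Then, for $\beta\in\{0,1/2\}$ and $m\ge0$,
$$
\sum_{k=0}^m(k+1)^\beta a_k\le C\Big(1+\sum_{k=0}^m(k+1)^\beta\eps_k\Big).
$$
\end{thm}

We first introduce smoothing operators. Let $\Pi_k$ be the convolution with the product Fej\'er kernel of degree $N_k$, and let $\Delta_k=\Pi_{k+1}-\Pi_k$. The kernel is a probability density, whose mass outside $\{|w|<\delta_k/2\}$ is at most $C/(N_k\delta_k)\le C\delta_k$. Since $\delta_{l+1}\le\delta_l/2$, we have $o_k(x+w)\le o_l(x)$ whenever $k>l$ and $|w|<\delta_l/2$. For $g$ with values in $[0,1]$, it follows that
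\begin{gather}
|g-\Pi_kg|\le o_k+C\delta_k,\qquad|\Delta_kg|\le2o_k+C\delta_k,\label{o1}\\
o_{k+1}\le\Pi_ko_k+C\delta_k,\label{o2}\\
0\le\Pi_{l'}o_k\le o_l+C\delta_l\qquad\text{if }k>l\text{ and }l'\ge l.\label{o3}
\end{gather}
Note also that if $|P|\le2o_l+C\delta_l$, then one can take $a=Ca_l(g)$ in Lemma \ref{mom}, because $2^l\delta_l\le1$.

\begin{proof}[Proof of Theorem \ref{key}]
Let $L\ge1$ be an integer, to be chosen later. Constants that depend on $L$ are written $C_L$. Given $k$, put $j=k-L$ and $l_0=\lceil\log_2k\rceil$. Assume that $k$ is large enough, in terms of $L$, for $l_0\le j$ and $2^k\delta_j\le1$. Let $g\in\G$. Since $o_k\le o_{j+1}$, inequality (\ref{o2}) gives
\begin{equation}\label{dec}
0\le\Sigma_{2^k}o_k\le C+2^k\lambda(o_j)+S_{2^k}(\Pi_{l_0}o_j)+\sum_{l=l_0}^{j-1}S_{2^k}(\Delta_lo_j).
\end{equation}
As $\Sigma_{2^k}o_k\le2^k$, we have $\|\Sigma_{2^k}o_k\|_*\le1+2\max_p\|\Sigma_{2^k}o_k\|_p/p$, where $p$ runs over the even integers of $[2,2^k]$. These integers are smaller than $N_{l_0}$, so Lemma \ref{mom} applies to all the sums on the right of (\ref{dec}).

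For the first sum we use (\ref{m3}), with $\|\Pi_{l_0}o_j\|_1\le2^{-j/2}\eps_j$. For the others we use (\ref{m1}). Indeed $|\Delta_lo_j|\le o_l+C\delta_l$ by (\ref{o3}), and $\|\Delta_lo_j\|_1\le2^{1-j/2}\eps_j$. Taking the supremum over $g$, we find
$$
a_k\le C\Big(k2^{-k/2}+2^{L/2}\eps_j+\sqrt k\,2^{-j/8}\eps_j^{1/4}\Big)
+C\sum_{l<j}\Big(2^{-(j-l)/8}\eps_j^{1/4}a_l^{3/4}+2^{-(k-l)/2}a_l\Big).
$$
By Young's inequality,
$$
\sqrt k\,2^{-j/8}\eps_j^{1/4}\le\eps_j+k^{2/3}2^{-j/6},\qquad
\eps_j^{1/4}a_l^{3/4}\le2^{3L/2}\eps_j+2^{-L/2}a_l .
$$
Consequently, with $C$ independent of $L$,
\begin{equation}\label{rec}
a_k\le C_L\big(\eps_{k-L}+2^{-k/8}\big)+C2^{-L/2}\sum_{l<k-L}2^{-(k-L-l)/8}a_l .
\end{equation}
For the finitely many excluded values of $k$, we use $a_k\le1+2^{k/2}$. Now multiply (\ref{rec}) by $(k+1)^\beta$ and sum over $k\le m$. Since $(k+1)^\beta\le(l+1)^\beta\sqrt{1+k-l}$ for $l\le k$, we get
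$$
\sum_{k\le m}(k+1)^\beta a_k\le C_L\Big(1+\sum_{k\le m}(k+1)^\beta\eps_k\Big)+C\sqrt L\,2^{-L/2}\sum_{l\le m}(l+1)^\beta a_l .
$$
It suffices to choose $L$ such that $C\sqrt L\,2^{-L/2}\le1/2$.
\end{proof}

\begin{coro}\label{four}
Let $g:\T^d\to[0,1]$ be a Borel function. For $2^m\le n<2^{m+1}$,
\begin{equation}\label{f1}
\|S_n(g)\|_4\le C\sqrt n\Big(1+\sum_{k\le m}\eps_k(g)\Big).
\end{equation}
If $\sum_k\eps_k(g)<\infty$, then
\begin{equation}\label{f2}
\lim_{r\to\infty}\limsup_{n\to\infty}n^{-1/2}\|S_n(g-\Pi_rg)\|_4=0 .
\end{equation}
\end{coro}

\begin{proof}
By (\ref{o1}) and (\ref{m2}), $\|S_n(\Delta_kg)\|_4\le C\sqrt n\,a_k(g)$ for $k<m$. The function $g-\Pi_mg$ is centered, so $\|S_n(g-\Pi_mg)\|_4\le\|\Sigma_n(o_m+C\delta_m)\|_4\le C\sqrt n\,a_m(g)$. Hence, for $r\le m$,
$$
\|S_n(g-\Pi_rg)\|_4\le C\sqrt n\sum_{k=r}^ma_k(g).
$$
Moreover $\|S_n(\Pi_0g)\|_4\le C\sqrt n$ by (\ref{m3}). Apply Theorem \ref{key} with $\G=\{g\}$ and $\beta=0$.
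\end{proof}

\section{Proof of Theorems \ref{main} and \ref{fidi}}\label{proofs}

In this section the constants may also depend on the fixed moduli, functions or classes under consideration. Cutting the integral at the points $\delta_k$ and using monotonicity, we see that
\begin{equation}\label{series}
\I_\beta(\omega,\eta)<\infty\iff\sum_{k\ge0}(k+1)^\beta2^{k/2}\eta(\omega(\delta_k))<\infty .
\end{equation}

\subsection{Sufficiency}

Let $\mathcal R$ be the vector space of bounded Borel functions $g$ such that $\sum_k\eps_k(g)<\infty$. It contains the real trigonometric polynomials. The results of Section \ref{ineq} apply to its elements after an affine rescaling.

\begin{prop}\label{clt}
For $g,h\in\mathcal R$, the series $\Lambda(g,h)=\sum_{i\in\Z}\Cov(g,h\circ T^i)$ converges, and it equals $\lim_nn^{-1}\lambda(S_n(g)S_n(h))$. The finite-dimensional distributions of $\{n^{-1/2}S_{[nt]}(g),\ t\in[0,1],\ g\in\mathcal R\}$ converge to those of a centered Gaussian process with covariance $\min(t,t')\Lambda(g,h)$.
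\end{prop}

\begin{proof}
We begin with the series. Let $n=C_12^k$, $g'=g-\Pi_kg$ and $h'=h-\Pi_kh$. For $i>n$, Lemma \ref{indep} gives $\Cov(\Pi_kg,\Pi_kh\circ T^i)=0$, that is,
$$
\Cov(g,h\circ T^i)=\Cov(g',h\circ T^i)+\Cov(h',g\circ T^{-i})-\Cov(g',h'\circ T^i).
$$
Let $\varphi,\psi$ be bounded, with $\varphi$ centered, and let $I\subset[-2n,2n]$ be an interval of integers. By stationarity,
$$
\Big|\sum_{i\in I}\Cov(\varphi,\psi\circ T^i)\Big|
=\frac1n\Big|\sum_{u=1}^n\lambda\Big(\varphi\circ T^u\sum_{i\in I+u}(\psi\circ T^i-\lambda(\psi))\Big)\Big|
\le\frac2n\big\|\Sigma_n|\varphi|\big\|_2\,\big\|\max_{j\le5n}|S_j(\psi)|\big\|_2 .
$$
By (\ref{o1}), $\|\Sigma_{5n}|g'|\|_2\le C\sqrt n\,a_k(g)$. By (\ref{f1}) and Lemma \ref{max}, $\|\max_{j\le5n}|S_j(g)|\|_2\le C\sqrt n$. The same bounds hold for $h$. Therefore
$$
\max_{n<n'\le2n}\Big|\sum_{n<i\le n'}\Cov(g,h\circ T^i)\Big|\le C\big(a_k(g)+a_k(h)+a_k(g)a_k(h)\big).
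$$
The right side is summable in $k$ by Theorem \ref{key}. So the series over $i\ge0$ converges, and by symmetry so does the series over $i<0$. The quantities $n^{-1}\lambda(S_n(g)S_n(h))$ are the Ces\`aro means of the symmetric partial sums, and thus tend to $\Lambda(g,h)$.

For trigonometric polynomials we use Leonov's method of cumulants (\cite{Le}, see also \cite{CC}). By Lemma \ref{indep}, the joint cumulant of $P_1\circ T^{i_1},\dots,P_r\circ T^{i_r}$ vanishes when $\max_ji_j-\min_ji_j$ exceeds a constant depending on $P_1,\dots,P_r$. Hence the joint cumulants of order $r\ge3$ of the variables $n^{-1/2}S_{[nt_j]}(P_j)$ are $O(n^{1-r/2})$, and their covariances have the stated limits. This gives the Gaussian limit for trigonometric polynomials. It extends to $\mathcal R$ by (\ref{f2}).
\end{proof}

\begin{prop}\label{tight}
Let $\G$ and $\eps_k$ be as in Theorem \ref{key}, with $\sum_k\sqrt{k+1}\,\eps_k<\infty$. Assume that there are $B\ge1$ and subsets $\G_k\subset\G$ of cardinality at most $B^{k+1}$ with the following property: for each $g\in\G$ and $k\ge0$, there are $g_k^-,g_k^+\in\G_k$ such that $g_k^-\le g\le g_k^+$ and $\lambda(g_k^+-g_k^-)\le16^{-k}$. Then the convergence in Proposition \ref{clt} holds in $\ell^\infty([0,1]\times\G)$.
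\end{prop}

\begin{proof}
Fix $r\ge0$ and put $P_g=\Pi_rg_r^-$. Let $V_n$ be the measurable envelope of $\sup_{g\in\G}|S_n(g-P_g)|$. We claim that
\begin{equation}\label{claim}
\limsup_{n\to\infty}n^{-1/2}\|V_n\|_4\le C\sum_{k\ge r}\big(\sqrt{k+1}\,a_k+(k+1)2^{-k/2}\big).
\end{equation}
The series converges by Theorem \ref{key}.

Let $K'$ and $K$ be the largest integers such that $16^{K'}\le n$ and $K2^K\le n$. For large $n$ we have $r<K'<K$. Since $n16^{-K'}\le16$,
$$
S_n(g^-_{K'})-16\le S_n(g)\le S_n(g^+_{K'})+16 .
$$
It is thus enough to bound $S_n(h-P_g)$, where $h$ is one of $g^-_{K'},g^+_{K'}$. Put $g_k=g_k^-$ for $k<K'$ and $g_k=h$ for $k\ge K'$. Then
$$
h-P_g=\sum_{k=r}^{K-1}\Delta_kg_{k+1}+\sum_{k=r}^{K'-1}\Pi_k(g_{k+1}-g_k)+(h-\Pi_Kh).
$$
As $g$ and $h$ vary, a term of index $k$ runs over at most $B^{2k+3}$ polynomials $P$. Take $p=4(k+1)$, which is at most $N_{k+1}$. Then $\|\max_P|S_n(P)|\|_4\le B\max_P\|S_n(P)\|_p$.

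In the first sum $(k+1)2^k\le n$, so (\ref{o1}) and (\ref{m2}) give
$$
\big\|\max|S_n(\Delta_kg_{k+1})|\big\|_4\le C\sqrt{n(k+1)}\,a_k .
$$
In the second sum $4^k\le\sqrt n$ and $\|g_{k+1}-g_k\|_1\le2\cdot16^{-k}$, so (\ref{m3}) gives
$$
\big\|\max|S_n(\Pi_k(g_{k+1}-g_k))|\big\|_4\le C\sqrt n\,(k+1)2^{-k/2}.
$$
For the last term, let $Q_h=\Pi_{K-1}o_{K-1}(h)$. By (\ref{o1}) and (\ref{o2}),
$$
|S_n(h-\Pi_Kh)|\le|S_n(Q_h)|+n\lambda(Q_h)+Cn\delta_{K-1}.
$$
By (\ref{o3}), $0\le Q_h\le o_{K-2}(h)+C\delta_{K-2}$. The argument used for the first sum, with $k=K-2$, gives $\|\max_h|S_n(Q_h)|\|_4\le C\sqrt{nK}\,a_{K-2}=o(\sqrt n)$. Finally $n<(K+1)2^{K+1}$, so $n\lambda(Q_h)\le C\sqrt{nK}\,\eps_{K-1}=o(\sqrt n)$ and $n\delta_{K-1}\to0$. This proves (\ref{claim}).

By (\ref{claim}) and Lemma \ref{max}, $\limsup_nn^{-1/2}\|\max_{j\le n}V_j\|_4$ tends to $0$ as $r\to\infty$. For fixed $r$ there are finitely many polynomials $P_g$. Each satisfies $\|\max_{j\le n}|S_j(P_g)|\|_4=O(\sqrt n)$, so that $t\mapsto n^{-1/2}S_{[nt]}(P_g)$ is asymptotically equicontinuous. Partition $\G$ according to the value of $P_g$, and $[0,1]$ into short intervals. The largest oscillation of the process over the cells of the product partition can then be made asymptotically small in probability. By \cite[Theorems 1.5.6 and 1.5.4], this and Proposition \ref{clt} give the result.
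\end{proof}

\begin{proof}[Proof of the sufficiency in Theorems \ref{main} and \ref{fidi}]
Let $f\in{\mathcal C}_\ell(\omega,\eta)$ and $\G=\{\one_{f\le s},\ s\in\R^\ell\}$. If $o_k(\one_{f\le s})(x)\ne0$, then $|f_i(x)-s_i|\le C\omega(\delta_k)$ for some $i$. Since $\eta$ is concave, $\eps_k\le C2^{k/2}\eta(\omega(\delta_k))$.

If $\I_0<\infty$, then $\G\subset\mathcal R$ by (\ref{series}), and Proposition \ref{clt} applies. If $\I_{1/2}<\infty$, we use Proposition \ref{tight}. To define $\G_k$, cut an interval whose interior contains the range of $f_i$ into $\ell16^k$ pieces of equal mass for $F_i$. This is possible because $F_i$ is continuous. Then let $s$ run over the product of these $\ell$ grids. So (a) implies (b), and clearly (b) implies (c).
\end{proof}

\subsection{Construction of the counterexamples}

Fix $\beta\in\{0,1/2\}$ and assume that $\I_\beta(\omega,\eta)=\infty$. It is enough to treat $\ell=1$, since one can repeat the same coordinate $\ell$ times.

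The level sets of our function will be slabs, whose boundaries are displaced by a series $\frac12\sum_kb_kh_k$. The function $h_k$ is correlated with $2^k$ iterates of each of $q_k$ test functions. The signs of these correlations are read from the position of the level in a Cantor set. By choosing the level according to the signs of the ergodic sums of the test functions, we shall gain about $b_k\sqrt{2^kq_k}$ at each scale.

\medskip\noindent{\it Step 1. The parameters.}
Let $I_k=\{2^k+1,\dots,2^{k+1}\}$. Choose an integer $\kappa\ge0$ such that $L_k=1/\delta_{k+\kappa}$ satisfies $\sum_{i\in I_k}\|A^i\|\le L_k$ for all $k$. Note that $L_{k+1}=L_k^2$. Put $\theta_k=\eta(\omega(1/L_{k+1}))$. By (\ref{series}), $\sum_kk^\beta2^{k/2}\theta_k=\infty$. Writing $\theta_k=\sum_{l\ge k}(\theta_l-\theta_{l+1})$, we deduce that $\sum_kk^\beta2^{k/2}(\theta_k-\theta_{k+1})=\infty$.

On each block $2^\nu\le k<2^{\nu+1}$ where the sum of the terms of this last series exceeds $1$, divide them by their sum. We obtain numbers $0<b_k\le\theta_k-\theta_{k+1}$ such that
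\begin{equation}\label{bk}
\sum_{k\ge1}k^\beta2^{k/2}b_k=\infty,\qquad\sum_{2^\nu\le k<2^{\nu+1}}k^\beta2^{k/2}b_k\le1\quad(\nu\ge0).
\end{equation}
Let $\vartheta_k=\sum_{l\ge k}b_l$. Then $\vartheta_k\le\min(\theta_k,4\cdot2^{-k/2})$. Put $q_k=\lceil k/4\rceil$ if $\beta=1/2$, and $q_k=1$ if $\beta=0$. Since $3^{1/4}<\sqrt2$, there is $k_0\ge1$ such that $2\vartheta_k\le3^{-q_k-1}$ for $k\ge k_0$. From now on, sums involving $b_k$, $\vartheta_k$ or $L_k$ are restricted to $k\ge k_0$.

\medskip\noindent{\it Step 2. The displacements.}
For $j\ge1$ and $i\in\Z$, let $\psi_j(x)=\sqrt2\cos(2\pi jx_1)$ and $\psi_{ij}=\psi_j\circ T^i$. The frequencies of $\psi_{ij}$ are $\pm j(A^*)^ie_1$. They are all distinct, because $(A^*)^ie_1$ is primitive and no eigenvalue is a root of unity. So the $\psi_{ij}$ are centered and orthonormal.

By (\ref{katz}) with $m=e_1$, applied to $A$ and to $A^{-1}$, there are $v\in E_s$ and $v'\in E_u$ with first coordinate $1$. If $w$ is $A^{-i}v/(2j)$ or $A^{-i}v'/(2j)$, then $\psi_{ij}(\cdot+w)=-\psi_{ij}$. For these two vectors and any bounded $\varphi$, we thus have
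\begin{equation}\label{shift}
|\lambda(\varphi\psi_{ij})|\le\|\varphi(\cdot+w)-\varphi\|_1 .
\end{equation}

Each $x\in\T^d$ can be written uniquely as $x=y(x)+t(x)v$, where $t(x)\in[-1/2,1/2)$ and $y(x)$ belongs to the subtorus $\{x_1=0\}$. Under $\lambda$, the variables $t$ and $y$ are independent. The function $u=2|t|$ is $2$-Lipschitz on $\T^d$ and uniformly distributed on $[0,1]$. Moreover,
\begin{equation}\label{yw}
y(x+w)=y(x)+w-w_1v\qquad\text{if }t(x)+w_1\in[-1/2,1/2).
\end{equation}

For $\sigma=(\sigma_j)_{j\ge1}$ with $\sigma_j=\pm1$, define
$$
X_{k,\sigma}=\frac1{\sqrt{2^kq_k}}\sum_{j\le q_k}\sum_{i\in I_k}\sigma_j\psi_{ij},\qquad
h_{k,\sigma}=\max(-1,\min(X_{k,\sigma},1)),\qquad\tilde h_{k,\sigma}=h_{k,\sigma}\circ y .
$$
Since $q_k^{3/2}2^{-k/2}$ is bounded,
\begin{equation}\label{lip}
|h_{k,\sigma}(x+w)-h_{k,\sigma}(x)|\le C\sum_{i\in I_k}|A^iw| .
\end{equation}
This is at most $CL_k|w|$ for all $w$, and at most $C\rho^{2^k}|w|$ for $w\in E_s$.

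\begin{lem}\label{hk}
Uniformly in $k$, $\sigma$ and $j\ge1$,
$$
\lambda(h_{k,\sigma}X_{k,\sigma})\ge c>0,\qquad
\sum_{i\ge0}\big|\lambda(\tilde h_{k,\sigma}\psi_{ij})-\one_{I_k}(i)\lambda(h_{k,\sigma}\psi_{ij})\big|\le C .
$$
\end{lem}

\begin{proof}
We drop the indices $k,\sigma$. Cut $I_k$ into blocks of length $M=\lceil C_0\log(q+3)\rceil$, the last one being possibly shorter. The sum of $q^{-1/2}\sum_{j\le q}\sigma_j\psi_{ij}$ over a block has variance equal to the length of the block, and it is bounded by $M\sqrt{2q}$. By Lemma \ref{indep}, the sum over the blocks of a given parity has fourth moment at most $3\cdot4^k+2^{k+1}qM^2\le C4^k$. Hence $\|X\|_4\le C$, while $\|X\|_2=1$. For $R\ge1$ we have $X^2\le RhX+X^4/R^2$. Integrating with $R$ large gives the first assertion.

Next apply (\ref{shift}) and (\ref{lip}) to $h$. With $v$, we get $|\lambda(h\psi_{ij})|\le C\rho^{2^k-i}$ for $i\le2^k$. With $v'$, we get $|\lambda(h\psi_{ij})|\le C\rho^{i-2^{k+1}}$ for $i>2^{k+1}$. So $\sum_{i\notin I_k}|\lambda(h\psi_{ij})|\le C$.

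It remains to compare $\tilde h$ with $h$. By (\ref{lip}), $\|\tilde h-h\|_\infty\le C\rho^{2^k}$. Since (\ref{yw}) applies outside a set of measure at most $|w|$, we also have $\|\tilde h(\cdot+w)-\tilde h\|_1\le CL_k|w|$. Using (\ref{shift}) with $v'$, we obtain
$$
\sum_{i\ge0}|\lambda((\tilde h-h)\psi_{ij})|\le C\sum_{i\ge0}\min\big(\rho^{2^k},L_k\rho^i\big)\le C\big(2^k\rho^{2^k}+1\big)\le C .\qedhere
$$
\end{proof}

\noindent{\it Step 3. A function with Lipschitz distribution function.}
Let $s_\sigma=\frac12+\sum_{j\ge1}\sigma_j3^{-j-1}$. These points form the middle-third Cantor set $\mathcal K$ of $[1/3,2/3]$. If $\sigma$ and $\sigma'$ first differ at index $j$, then $|s_\sigma-s_{\sigma'}|\ge3^{-j-1}$. Let $D(s)$ be the distance from $s$ to $\mathcal K$.

When $D(s)<\vartheta_k$, all the $\sigma$ with $|s-s_\sigma|<\vartheta_k$ have the same first $q_k$ terms, by the choice of $k_0$. We then put $h_{k,s}=h_{k,\sigma}$ for any such $\sigma$. This is locally constant in $s$ on the open set $\{D<\vartheta_k\}$. Elsewhere we put $h_{k,s}=0$. Define
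$$
H(s,y)=\frac12\sum_k\min\big(b_k,(\vartheta_k-D(s))_+\big)\,h_{k,s}(y).
$$
As a function of $s$, the $k$-th term of the sum is continuous and piecewise affine. Its slope is at most $1$ in absolute value, and vanishes outside $\{\vartheta_{k+1}<D<\vartheta_k\}$. These sets are disjoint, so $H(\cdot,y)$ is $\frac12$-Lipschitz. It vanishes outside $(1/6,5/6)$. Thus $s\mapsto s+H(s,y)$ is an increasing homeomorphism of $[0,1]$, and we can define $U:\T^d\to[0,1]$ by
$$
U(x)+H(U(x),y(x))=u(x).
$$
For $s\in[0,1]$, let $g_s=\one_{U\le s}=\one_{u\le s+H(s,y)}$. By independence,
\begin{equation}\label{cond}
\E(g_s\,|\,y)=s+H(s,y).
\end{equation}
In particular, the distribution function of $U$ is $\frac32$-Lipschitz.

We turn to the regularity of $U$. Let $|w|\le\delta\le1/24$, and write $s=U(x)$ and $\Delta=|U(x+w)-U(x)|$. If $u(x)$ and $u(x+w)$ are both at least $5/6$, then $U=u$ at both points. Otherwise (\ref{yw}) applies. In either case, the equation defining $U$ gives
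\begin{equation}\label{U1}
\Delta\le4|w|+\sum_{k:\,\vartheta_k>D(s)}b_k\,\big|h_{k,s}(y(x)+w-w_1v)-h_{k,s}(y(x))\big| .
\end{equation}
If $w\in E_s$, then $w-w_1v\in E_s$, so that $\Delta\le C|w|$ by (\ref{lip}). It follows that
\begin{equation}\label{stab}
\sup_{s\in[0,1]}\|g_s(\cdot+w)-g_s\|_1\le C|w|\qquad(w\in E_s),
\end{equation}
the case $|w|>1/24$ being trivial. For general $w$, let $K$ be the least $k\ge k_0$ with $L_{k+1}\delta\ge1$. Then (\ref{U1}) and (\ref{lip}) give
\begin{equation}\label{U2}
\Delta\le C\Big(\delta+\sum_{k<K}\vartheta_k\one_{\vartheta_k>D(s)}L_k\delta+\vartheta_K\one_{\vartheta_K>D(s)}\Big).
\end{equation}
For $k_0\le k<K$ we have $L_k^2\delta<1$. Hence $\Delta\le C(\sqrt\delta+\vartheta_K)$. Taking $\delta=\delta_k$, we get $\eps_k(g_s)\le C2^{k/2}(\sqrt{\delta_k}+\vartheta_{k-\kappa-1})$ for all $s$ and all $k>k_0+\kappa$. Put $R_m=\sum_{k<m}2^{k/2}b_k$. Since $\sum_{k\le m}2^{k/2}\vartheta_k\le C(R_m+2^{m/2}\vartheta_m)$, we conclude that
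\begin{equation}\label{Rm}
\sup_{s\in[0,1]}\sum_{k=0}^m\eps_k(g_s)\le C(1+R_m).
\end{equation}

\medskip\noindent{\it Step 4. The function $f$.}
Keep the notation of (\ref{U2}). For any modulus $\phi$, there is $C_\phi$ such that
\begin{equation}\label{conc}
\delta+\sum_{k<K}\phi(1/L_{k+1})L_k\delta+\phi(1/L_{K+1})\le C_\phi\,\phi(\delta).
\end{equation}
Indeed $1/L_{K+1}\le\delta$, and concavity gives $\delta\le\phi(\delta)/\phi(1)$. For $k<K$ we have $\delta<1/L_{k+1}$, so concavity also gives $\phi(1/L_{k+1})L_k\delta\le\phi(\delta)/L_k$. Taking $\phi=\eta\circ\omega$, we infer from (\ref{U2}) that $\Delta\le C_2\,\eta(\omega(\delta))$ for some $C_2\ge1$.

The function $\Xi(r)=\eta^{-1}(r)/r$ is positive and nondecreasing on $(0,\infty)$. Set $\Xi(0)=0$ and
$$
\Phi(s)=\int_0^s\Xi\Big(\frac{D(z)}{2C_2}\Big)dz,\qquad f=\Phi\circ U .
$$
Let us check that $f\in{\mathcal C}_1(\omega,\eta)$. By the geometry of the Cantor set, any interval $[s,s']\subset[0,1]$ of length $r$ contains an interval of length $cr$ on which $D\ge cr$. Therefore $\Phi(s')-\Phi(s)\ge\eta^{-1}(cr/(2C_2))$. So $\Phi$ is strictly increasing and $\Phi^{-1}$ has modulus $O(\eta)$. Since $U$ has a Lipschitz distribution function, that of $f$ has modulus $O(\eta)$.

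Next, with $s=U(x)$,
$$
|f(x+w)-f(x)|\le\Delta\,\Xi\Big(\frac{D(s)+\Delta}{2C_2}\Big).
$$
If $D(s)\le\Delta$, this is at most $C_2\,\eta(\omega(\delta))\,\Xi(\eta(\omega(\delta)))=C_2\omega(\delta)$. If $D(s)>\Delta$, it is at most $\Delta\,\Xi(D(s))$. Now $\Xi(D(s))\le\Xi(1)$, and
$$
\vartheta_k\one_{\vartheta_k>D(s)}\,\Xi(D(s))\le\eta^{-1}(\vartheta_k)\le\omega(1/L_{k+1}).
$$
So (\ref{U2}), together with (\ref{conc}) for $\phi=\omega$, gives $\Delta\,\Xi(D(s))\le C\omega(\delta)$. Thus $f\in{\mathcal C}_1(\omega,\eta)$, and $\one_{f\le\Phi(s)}=g_s$.

\medskip\noindent{\it Step 5. Correlations with the test functions.}
Define $r_{ij}(s)=\lambda(g_s\psi_{ij})$ for $i<0$, and $r_{ij}(s)=\lambda\big((g_s-\E(g_s|y))\psi_{ij}\big)$ for $i\ge0$. Since $D(s_\sigma)=0$, formula (\ref{cond}) gives
\begin{equation}\label{corr}
\lambda(g_{s_\sigma}\psi_{ij})=r_{ij}(s_\sigma)+\frac{\one_{i\ge0}}2\sum_kb_k\,\lambda(\tilde h_{k,\sigma}\psi_{ij}).
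\end{equation}
We have $|r_{ij}(s)|\le Cj\rho^{|i|}$. For $i<0$, this follows from (\ref{shift}) with $v$ and from (\ref{stab}). For $i\ge0$, the function $g_s-\E(g_s|y)$ is orthogonal to $\psi_{ij}\circ y$, and $\|\psi_{ij}-\psi_{ij}\circ y\|_\infty\le Cj\rho^i$.

We also have $|r_{ij}(s)-r_{ij}(s')|\le C\|g_s-g_{s'}\|_1\le C|s-s'|$. Taking the geometric mean of the two bounds for the differences, we obtain
\begin{equation}\label{rij}
\sum_{i\in\Z}|r_{ij}(s)|\le Cj,\qquad\sum_{i\in\Z}|r_{ij}(s)-r_{ij}(s')|\le C\sqrt{j|s-s'|}\,.
\end{equation}
Finally, Bessel's inequality gives
\begin{equation}\label{bessel}
\sum_{i\in I_k}|\lambda(h_{k,\sigma}\psi_{ij})|\le2^{k/2}.
\end{equation}

\subsection{Necessity}

\begin{proof}[End of the proof of Theorem \ref{main}]
Assume that $\I_{1/2}=\infty$, and carry out the construction with $\beta=1/2$. By (\ref{bk}),
\begin{equation}\label{tail}
\sum_{k>J}2^{k/2}b_k\le CJ^{-1/2}\qquad(J\ge1).
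\end{equation}
So $(R_m)$ is bounded. By (\ref{Rm}) and (\ref{f1}), each $g_s$ belongs to $\mathcal R$ and $\sup_s\Lambda(g_s,g_s)<\infty$. Proposition \ref{clt} then shows that the finite-dimensional distributions of (\ref{seq}) converge.

Let $(W(g))_{g\in\mathcal R}$ be a centered Gaussian family with covariance $\Lambda$. The variables $Z_j=W(\psi_j)$ are independent and standard normal. Fix $J\ge1$. Let $M_J$ be the maximum of $W(g_{s_\sigma})$ over the $2^J$ sequences $\sigma$ such that $\sigma_j=1$ for $j>J$. We shall prove that $\E M_J\to\infty$.

Consider the random sequence $\sigma$ given by $\sigma_j=\mathrm{sign}(Z_j)$ for $j\le J$, and $\sigma_j=1$ for $j>J$. For a fixed $g\in\mathcal R$, we have $\E(W(g)|Z_1,\dots,Z_J)=\sum_{j\le J}\Lambda(g,\psi_j)Z_j$. The $|Z_j|$ are independent of $\sigma$, and therefore
\begin{equation}\label{EM}
\E M_J\ge\E W(g_{s_\sigma})=\sqrt{2/\pi}\,\sum_{j\le J}\E\big(\sigma_j\Lambda(g_{s_\sigma},\psi_j)\big).
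\end{equation}
We compute $\Lambda(g_{s_\sigma},\psi_j)$ by summing (\ref{corr}) over $i$. All the series converge absolutely, by Lemma \ref{hk}, (\ref{rij}), (\ref{bessel}) and (\ref{tail}).

Changing the sign of $\sigma_j$ preserves the law of $\sigma$ and moves $s_\sigma$ by $2\cdot3^{-j-1}$. By (\ref{rij}), the total contribution of the terms $r_{ij}$ to (\ref{EM}) is thus at most $C\sum_j\sqrt{j3^{-j}}\le C$ in absolute value.

In the term of index $k$, the indices $j>q_k$ contribute nothing, because $\tilde h_{k,\sigma}$ does not depend on $\sigma_j$. For the other indices we use Lemma \ref{hk}, with a total error at most $C\sum_kb_kq_k\le C$. Hence
$$
\sum_{j\le J}\E\big(\sigma_j\Lambda(g_{s_\sigma},\psi_j)\big)\ge
\frac12\sum_kb_k\,\E\,\lambda\Big(h_{k,\sigma}\sum_{j\le\min(J,q_k)}\ \sum_{i\in I_k}\sigma_j\psi_{ij}\Big)-C .
$$
If $k\le4J$, then $q_k\le J$, and the integral equals $\sqrt{2^kq_k}\,\lambda(h_{k,\sigma}X_{k,\sigma})\ge c\sqrt k\,2^{k/2}$. If $k>4J$, it is at least $-\sqrt J\,2^{k/2}$ by the Cauchy--Schwarz inequality. From (\ref{tail}) and (\ref{bk}), we conclude that
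$$
\E M_J\ge c\sum_{k\le4J}\sqrt k\,2^{k/2}b_k-C\longrightarrow\infty .
$$

By the Gaussian Poincar\'e inequality \cite[Theorem 3.20]{BLM}, the variance of the maximum of a Gaussian vector is at most the largest variance of its coordinates. So $\mathrm{Var}(M_J)$ is bounded, and $M_J\to\infty$ in probability. For all $x$ and $J$, finite-dimensional convergence gives
$$
\liminf_{n\to\infty}\lambda\big(\sup_sS_n(s)>x\sqrt n\big)\ge{\mathbb P}(M_J>x).
$$
Letting $J\to\infty$ proves the last assertion of the theorem. In particular (c) implies (a).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{fidi}]
Assume that $\I_0=\infty$, and carry out the construction with $\beta=0$. Then $q_k=1$, $2^{k/2}b_k\le1$ and $R_m\to\infty$. Take $\sigma=(1,1,\dots)$, $g=g_{s_\sigma}$ and $n=2^m$. By (\ref{corr}), (\ref{rij}), Lemma \ref{hk} and (\ref{bessel}),
\begin{align*}
\frac1n\lambda\big(S_n(g)S_n(\psi_1)\big)&=\sum_{|i|\le n}\Big(1-\frac{|i|}n\Big)\lambda(g\psi_{i1})
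\ge\frac12\sum_{k<m}b_k\sum_{i\in I_k}\Big(1-\frac in\Big)\lambda(h_{k,\sigma}\psi_{i1})-C\\
&\ge\frac12\sum_{k<m}2^{k/2}b_k\big(c-2^{k+1-m}\big)-C\ \ge\ \frac c2R_m-C .
\end{align*}
Since $\|S_n(\psi_1)\|_2=\sqrt n$, we get $\|S_n(g)\|_2\ge cR_m\sqrt n$ for large $m$. On the other hand, (\ref{f1}) and (\ref{Rm}) give $\|S_n(g)\|_4\le CR_m\sqrt n$ for large $m$. By the Paley--Zygmund inequality, there is $c'>0$ such that $\lambda(|S_n(g)|\ge c'R_m\sqrt n)\ge c'$ for large $m$. Hence $n^{-1/2}S_n(s)$ is not bounded in probability for $s=\Phi(s_\sigma)$.
\end{proof}

\section{Additional results for partial sums}\label{add}

The estimates of Section \ref{ineq} do not require continuity. For a bounded Borel function $g$, let $\tau(g,t)$ be the integral over $x$ of the oscillation of $g$ on the open ball of center $x$ and radius $t$. As in (\ref{series}), $g$ belongs to $\mathcal R$ if and only if
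$$
\int_0^{1/3}\frac{\tau(g,t)}{t\sqrt{|\log t|}}\,dt<\infty .
$$
Under this condition, (\ref{f1}) and Lemma \ref{max} give $\|\max_{j\le n}|S_j(g)|\|_4=O(\sqrt n)$. Together with Proposition \ref{clt}, this shows that $\{n^{-1/2}S_{[nt]}(g),\ t\in[0,1]\}$ converges in distribution, for the uniform metric, to a Wiener process with variance $\Lambda(g,g)$. In \cite[Section 6]{DMP} this invariance principle is obtained with the uniform modulus of continuity in place of $\tau$. The present form applies, for example, to the indicator of any Borel set whose boundary has $t$-neighborhoods of measure $O(|\log t|^{-1/2}(\log|\log t|)^{-b})$ for some $b>1$.

\end{document}
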